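\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{alphcorollary}[alphtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Cs}{\mathrm{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
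\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Fs}{\mathcal{F}^{\,s}_{**}}
\newcommand{\Fo}{\mathcal{F}^{\,1}_{**}}
\newcommand{\wsc}{\overset{*}{\rightharpoonup}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\dist}{dist}

\title[Relaxation of the area functional for planar maps]{Relaxation of the area functional for planar maps of bounded variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an integral representation for the relaxation, with respect to strict convergence in $\BV$, of the area of the graph of a map $u\colon\Omega\subset\R^2\to\R^m$, and of polyconvex functionals with linear growth in the minors. The result applies to every $u\in\BV(\Omega;\R^m)$ and comes with a necessary and sufficient condition for the relaxed energy to be finite. The energy is the sum of a bulk term, a Cantor term, the energy of a ruled surface over the jump set, and a measure of Plateau type carried by an $\Hcal^1$-negligible set. We also show that the nonlocal $\Lp^1$-relaxation is, for every $u$, the minimum of a parametric Plateau problem. The proofs combine the localisation in $\Omega\times\R^m$ by means of liftings, due to Rindler \& Shaw, with conformal parametrisations of the approximating graphs.
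\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded Lipschitz domain and let $m\geq2$. The problem studied here is to extend to $\BV(\Omega;\R^m)$ the functional
\[
\Fcal[u]:=\int_\Omega g\big(\nabla u,M(\nabla u)\big)\;\dd x,\qquad u\in(\Cs^1\cap\W^{1,1})(\Omega;\R^m),
\]
where $M(A):=Ae_1\wedge Ae_2\in\Lambda^2\R^m$ is the vector of $2\times2$ minors of $A\in\R^{m\times2}$ and
\begin{equation}\label{eqgrowth}
g\text{ is convex},\qquad c|\zeta|\leq g(A,\zeta)\leq C(1+|A|+|\zeta|)\quad\text{for some }c,C>0.
\end{equation}
The main examples are the area of the graph, $g=\sqrt{1+|A|^2+|\zeta|^2}$, and the total variation of the Jacobian, $g=|\zeta|$. Our aim is to compute
\[
\Fs[u]:=\inf\Big\{\liminf_{j\to\infty}\Fcal[u_j]\colon\ u_j\to u\text{ in }\Lp^1,\ \int_\Omega|\nabla u_j|\;\dd x\to|Du|(\Omega)\Big\}.
\]
The convergence in this definition is called strict. We write $\Fo$ for the relaxation in which only $\Lp^1$-convergence is required.

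For scalar maps both relaxations of the area equal $\int\sqrt{1+|\nabla u|^2}\,\dd x+|D^su|(\Omega)$. For vector-valued maps the graph can have holes, and the cheapest way to fill them is not determined locally. De Giorgi~\cite{DeG} conjectured, and Acerbi \& Dal Maso~\cite{AD} proved, that $\Fo[u]$ is not subadditive as a function of the domain, so that it has no integral representation. Finding its value has been a substantial task even for the symmetric triple junction~\cite{BP,Sca1} and for the vortex $x/|x|$~\cite{BES}.

The strict relaxation is better behaved. Bellettini, Carano \& Scala computed it for Sobolev maps into the circle~\cite{BCS1} and for piecewise Lipschitz maps~\cite{BCS2}, and Carano~\cite{Car} did so for $0$-homogeneous maps. Mucci~\cite{Muc} showed that strict convergence determines the limiting Cartesian current. The mass of this current is a lower bound for the relaxed area, but is in general too small. Scala~\cite{Sca2} proved that $\Fs[u]$ is a measure in the domain when the domain is planar; this fails in higher dimensions. Further explicit formulae were obtained by Mucci \& Scala~\cite{MS}, who point to a general integral representation as the natural goal. To our knowledge, neither such a representation nor a description of the set $\{\Fs<\infty\}$ has been available. We provide both.

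Some notation is needed. Let $g^\infty$ be the recession function of $g$ and put $h(\zeta):=g^\infty(0,\zeta)$. With $Q:=[0,1]^2$, the \emph{Plateau energy} of a Lipschitz loop $\ell\colon\pd Q\to\R^m$ is
\[
P_h(\ell):=\inf\Big\{\int_Qh(M(\nabla v))\;\dd x\colon\ v\colon Q\to\R^m\text{ Lipschitz},\ v=\ell\text{ on }\pd Q\Big\}.
\]
Let $Q_r(x):=x+rQ$ and $\Omega_r:=\{x\colon Q_r(x)\subset\Omega\}$. For almost every $x\in\Omega_r$, the restriction of $u\in\BV(\Omega;\R^m)$ to $\pd Q_r(x)$ becomes a loop $\ell_{x,r}[u]$ once its jumps are filled with segments. Set
\[
p_r[u](x):=r^{-2}P_h(\ell_{x,r}[u])\quad\text{in }\Omega_r,\qquad p_r[u]:=0\quad\text{elsewhere}.
\]
We denote by $\Det[u]$ the measure whose value on almost every square is the oriented area enclosed by the corresponding loop (Definition~\ref{defdet}). This extends the usual distributional minors. Finally, $\Rcal_u$ is the set of points $x$ at which $u$ has an approximate limit and $|Du|(B(x,r))=o(r)$. Its complement agrees with the jump set $\Jcal_u$ up to an $\Hcal^1$-negligible set.

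\begin{alphtheorem}\label{thmA}
Let $g$ satisfy~\eqref{eqgrowth} and let $u\in\BV(\Omega;\R^m)$. Then $\lim_{r\to0}\int p_r[u]\,\dd x$ exists in $[0,\infty]$, and it is finite if and only if $\Fs[u]<\infty$. In this case:
\begin{enumerate}[(i)]
\item $\Det[u]$ is a finite measure with absolutely continuous part $M(\nabla u)\Lcal^2$. The measures $p_r[u]\Lcal^2$ converge weakly* and in mass to a measure $\Pcal_h[u]$, which equals $h(\Det[u])$ on $\Rcal_u$.
\item The line through $u^-(x)$ and $u^+(x)$ is approximately differentiable along $\Jcal_u$, with velocity $w_u$, in the sense of Definition~\ref{deflines}.
\item With $\sigma:=(D^cu,\Det^s[u])$, $[u]:=u^+-u^-$ and $u^\theta:=\theta u^-+(1-\theta)u^+$,
\begin{align*}
\Fs[u]&=\int_\Omega g(\nabla u,M(\nabla u))\;\dd x+\int_{\Rcal_u}g^\infty\Big(\frac{\dd\sigma}{\dd|\sigma|}\Big)\;\dd|\sigma|\\
&\quad+\int_{\Jcal_u}\int_0^1g^\infty\big([u]\otimes n_u,\,[u]\wedge w_u(x,u^\theta)\big)\;\dd\theta\;\dd\Hcal^1+\Pcal_h^0[u](\Omega).
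\end{align*}
Here $\Pcal^0_h[u]$ is the part of $\Pcal_h[u]\res(\Omega\setminus\Rcal_u)$ which is singular with respect to $\Hcal^1\res\Jcal_u$. It is carried by an $\Hcal^1$-negligible set.
\item There is a recovery sequence in $\Cs^\infty(\overline\Omega;\R^m)$ which converges area-strictly.
\end{enumerate}
\end{alphtheorem}

The first three terms are explicit. The last one accounts for vortices and junctions. Example~\ref{exdiffuse} shows that it need not be a sum over points and that it is not determined by $\Det[u]$.

Part of the proof applies to the $\Lp^1$-relaxation as well. A \emph{monotone parametrisation over $u$} is, roughly, a $\W^{1,2}$-surface $F=(X,Y)$ in $\Omega\times\R^m$ which contains the graph of $u$ and whose horizontal component $X$ has connected fibres. Its energy $\Ecal[F]$ is the parametric integral associated with $g$, which in the model case is the area of $F$. Precise definitions are in Section~\ref{secmono}.

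\begin{alphtheorem}\label{thmB}
Let $g$ satisfy~\eqref{eqgrowth} and $g(A,\zeta)\geq c|A|$. For every $u\in\Lp^1(\Omega;\R^m)$,
\[
\Fo[u]=\min\big\{\Ecal[F]\colon F\text{ is a monotone parametrisation over }u\big\},
\]
with the convention $\min\emptyset=\infty$.
\end{alphtheorem}

We also obtain a formula for the total variation of the Jacobian in the sense of Fonseca, Fusco \& Marcellini~\cite{FFM}. This is the relaxation $\mathrm{TV}_p$ of $\int|M(\nabla u)|\,\dd x$ from smooth maps with respect to weak convergence in $\W^{1,p}$. We omit the subscript $h$ when $h=|\cdot|$.

\begin{alphcorollary}\label{corC}
Let $1<p<2$, $u\in\W^{1,p}(\Omega;\R^m)$ and $h=|\cdot|$. Then $\mathrm{TV}_p[u]=\lim_{r\to0}\int p_r[u]\,\dd x$. If this number is finite, it equals
\[
|{\Det[u]}|(\Rcal_u)+\Pcal[u](\Omega\setminus\Rcal_u),
\]
and $\Omega\setminus\Rcal_u$ has Hausdorff dimension at most $2-p$.
\end{alphcorollary}

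A blow-up in $\Omega$ alone is poorly suited to Theorem~\ref{thmA}. Near a jump or Cantor point the graph of an approximating map is a long thin ribbon. Its area depends on how the ribbon twists, and the twist is lost in the blow-up of $u$. We follow instead the idea of Rindler \& Shaw~\cite{RS2}, who treat $u$-dependent integrands by localising at points $(x,u(x))$ of $\Omega\times\R^m$. They lift the approximating sequence to a measure on the product, split the limit relative to the lifting $\gamma[u]$ of~\cite{JJ,RS1}, and examine the remainder in small cylinders about the graph. In their setting a differentiation theorem shows that the remainder can be neglected. Here it carries energy and has to be computed.

For this we parametrise the approximating graphs conformally. The limit is a Sobolev surface $F$, and $\gamma[u]$ is the push-forward of the mixed minors of $F$. This identity determines $F$ wherever its tangent plane is not vertical. Localisation in cylinders then shows where the vertical part can lie, and a construction on grids gives its least energy. The use of conformal parameters and of sums over small loops goes back to the theory of Lebesgue area for continuous surfaces~\cite{Ces}, and a related compactness argument is used for metric surfaces in~\cite{NR}. To return from $F$ to graphs we rely on an approximation theorem of Iwaniec \& Onninen~\cite{IO}.

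Section~\ref{secprelim} collects definitions and tools, and Section~\ref{seccompare} compares Theorem~\ref{thmA} with the known cases. In Section~\ref{secparam} we construct the parametrisations and prove Theorem~\ref{thmB}. Section~\ref{secloc} contains the localisation arguments. Section~\ref{secrecovery} constructs an optimal parametrisation and completes the proofs.

\section{Preliminaries}\label{secprelim}

All norms are Euclidean, $n^\perp:=(-n_2,n_1)$, and $\gr^u(x):=(x,u(x))$. The push-forward of a measure $\mu$ under a map $T$ is $T_\#\mu$. The letter $C$ denotes constants which may change from line to line. We refer to~\cite{AFP} for $\BV$-functions and for Reshetnyak's theorems.

\subsection{Minors and integrands}
Put $\Mcal(A):=(1,A,M(A))$, so that $|\Mcal(A)|^2=\det(I+A^TA)$. For a map $F=(X,Y)$ from a planar open set into $\R^2\times\R^m$ define
\[
\xi_F:=(J_F,N_F,M(\nabla Y)),\qquad J_F:=\det\nabla X,\qquad N_F:=\nabla Y\adj\nabla X.
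\]
Up to signs, the entries of $\xi_F$ are the $2\times2$ minors of $\nabla F$. Thus $|\xi_F|$ is the area element, and a nonzero $\xi_F$ is a vector of Pl\"ucker coordinates of the tangent plane. There are three kinds of planes.
\begin{itemize}
\item If $J_F\neq0$, then $\xi_F=J_F\Mcal(N_F/J_F)$. When $Y=v\circ X$ this reads $\xi_F=J_F\,\Mcal(\nabla v)\circ X$.
\item If $J_F=0$ and $N_F\neq0$, then the plane has a basis $(0,a)$, $(n^\perp,w)$ with $|n|=1$. The coordinates of such a pair are
\begin{equation}\label{eqwall}
(0,\,a\otimes n,\,a\wedge w).
\end{equation}
\item If $(J_F,N_F)=0$, then the plane lies in $\{0\}\times\R^m$ and is called \textbf{vertical}.
\end{itemize}
We shall often use that two $\Cs^1$-surfaces have the same tangent plane at $\Hcal^2$-almost every point of their intersection.

Let $\bH:=[0,\infty)\times\R^{m\times2}\times\Lambda^2\R^m$. A \textbf{homogeneous integrand} is a continuous, positively one-homogeneous function $\Psi\colon\bH\to\R$. For an $\bH$-valued measure $\mu$ we write $\Psi(\mu):=\Psi(\dd\mu/\dd|\mu|)|\mu|$, and $h(\Det[u])$ is defined in the same way. Since $g$ is convex and Lipschitz,
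\[
\Phi(t,A,\zeta):=t\,g(A/t,\zeta/t)\quad(t>0),\qquad\Phi(0,A,\zeta):=g^\infty(A,\zeta)
\]
is a convex homogeneous integrand. Note that $c|\zeta|\leq h(\zeta)=\Phi(0,0,\zeta)\leq C|\zeta|$.

If $v$ is locally Lipschitz on an open set, the Meyers--Serrin construction gives smooth maps $v_k$ with $v_k-v\to0$ in $\W^{1,2}$ and $\Mcal(\nabla v_k)-\Mcal(\nabla v)\to0$ in $\Lp^1$. Smooth, $\Cs^1$ and locally Lipschitz maps can therefore be used interchangeably in all our relaxations.

\subsection{BV-functions}
Let $u\in\BV(\Omega;\R^m)$. For $x\in\Jcal_u$ we write $n_u(x)$ for the normal and $L_u(x)$ for the line through $u^\pm(x)$. Off $\Jcal_u$ we let $u^\theta$ be the approximate limit of $u$. A sequence converges \textbf{area-strictly} if it converges in $\Lp^1$ and $|(\Lcal^2,Du_j)|(\Omega)\to|(\Lcal^2,Du)|(\Omega)$. We say that it converges \textbf{separately strictly} if it converges in $\Lp^1$ and $|D_iu_j|(\Omega)\to|D_iu|(\Omega)$ for $i=1,2$. By Reshetnyak's Continuity Theorem, area-strict convergence implies strict convergence, which implies separately strict convergence.

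Let $K\subset\R^m$ be a point or a line, and let $\Pi_K(y)$ be $y$ minus its orthogonal projection onto $K$. We say that $K$ \textbf{confines} $u$ at $x$ if
\begin{equation}\label{eqconfine}
\frac1{r^2}\int_{B(x,r)}|\Pi_K\circ u|\;\dd x'+\frac1r|D(\Pi_K\circ u)|\big(\overline{B(x,r)}\big)\to0\qquad\text{as }r\to0.
\end{equation}
Thus $\Rcal_u$ is the Borel set on which $u$ is confined by a point.

\begin{lemma}\label{lemcircles}
\begin{enumerate}[(i)]
\item $\Hcal^1(\Omega\setminus(\Rcal_u\cup\Jcal_u))=0$, and $L_u(x)$ confines $u$ at $\Hcal^1$-almost every $x\in\Jcal_u$.
\item Let $K$ confine $u$ at $x$, let smooth maps $u_k$ converge strictly to $u$, and let $\eps>0$. For every small $r$ and all $k\geq k(r)$ there is $r_k\in(r/2,r)$ such that the restriction of $\Pi_K\circ u_k$ to $\pd B(x,r_k)$ has supremum and length at most $\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $E$ be the set of $x\notin\Jcal_u$ with $\limsup_{r\to0}|Du|(B(x,r))/(2r)>\delta$. Then $\delta\Hcal^1(E)\leq|Du|(E)<\infty$. Since $|Du|$ vanishes on subsets of $\Omega\setminus\Jcal_u$ of finite length, $\Hcal^1(E)=0$. The first claim now follows from the Federer--Vol'pert Theorem. The second holds at each jump point at which $|Du|(B(x,r))=O(r)$ and the polar of $Du$ has the $|Du|$-Lebesgue value $[u]\otimes n_u/|[u]|$.

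(ii) By Reshetnyak's Continuity Theorem, $|D(\Pi_K\circ u_k)|\wsc|D(\Pi_K\circ u)|$. Hence the expression in~\eqref{eqconfine}, formed with $u_k$, is as small as we wish if $r$ is small and $k$ is large. Choose $r_k$ by integrating in polar coordinates.
\end{proof}

\subsection{Liftings and loops}
The \textbf{elementary lifting} of $u$, see~\cite{JJ,RS1}, is the $\R^{m\times2}$-valued measure on $\Omega\times\R^m$ given by
\[
\int\varphi\;\dd\gamma[u]:=\int_\Omega\int_0^1\varphi(x,u^\theta(x))\;\dd\theta\;\dd Du(x).
\]
Its total variation is given by the same formula with $|Du|$ in place of $Du$.

For a bounded open interval $I$ and $v\in\BV(I;\R^m)$, let $(s_v,y_v)\colon[0,1]\to\overline I\times\R^m$ run from left to right through the graph of $v$, with the jumps filled by segments, at the constant speed $s_v'+|y_v'|=|I|+|Dv|(I)$. The next lemma is known, see~\cite{JJ,BCS2}; we include its short proof.

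\begin{lemma}\label{lem1d}
If $v_j\in\W^{1,1}(I;\R^m)$ converge strictly to $v$, then $(s_{v_j},y_{v_j})\to(s_v,y_v)$ uniformly, with bounded Lipschitz constants.
\end{lemma}

\begin{proof}
The curves are bounded and equi-Lipschitz. Let $(s,y)$ be a uniform limit of a subsequence and put $L:=|I|+|Dv|(I)$. Then $s$ is nondecreasing and onto $\overline I$, and $s'+|y'|\leq L$. Passing to the limit in the corresponding identities for $v_j$ gives
\[
s_\#(ys'\,\dd t)=v\Lcal^1,\qquad s_\#(y'\,\dd t)=Dv\qquad\text{in }I.
\]
As $\int|y'|\,\dd t\leq|Dv|(I)$, it follows that $s_\#(|y'|\,\dd t)=|Dv|$ on $\overline I$ and that $s'+|y'|=L$. Hence $s_\#\dd t=L^{-1}(\Lcal^1+|Dv|)$, which forces $s=s_v$. On each fibre $s^{-1}(a)$ the curve $y$ moves at constant speed from $v(a-)$ to $v(a+)$ and has length $|Dv|(\{a\})$. So it is affine there, and $y=y_v$.
\end{proof}

We define $\ell_{x,r}[u]\colon\pd Q\to\R^m$ on each side of $Q$ to be $y_v$, where $v$ is the slice of $u$ on the corresponding side of $Q_r(x)$.

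\begin{lemma}\label{lemslice}
Let locally Lipschitz maps $u_j$ converge separately strictly to $u$. Then $\gamma[u_j]\wsc\gamma[u]$. Moreover, along a subsequence, $\ell_{x,r}[u_j]\to\ell_{x,r}[u]$ uniformly and with bounded Lipschitz constants for every $r$ and almost every $x\in\Omega_r$.
\end{lemma}

\begin{proof}
Pass to a subsequence for which almost all horizontal slices $u_j(\cdot,t)$ converge in $\Lp^1$. Their variations satisfy $\liminf_jV_j(t)\geq V(t)$ and $\int V_j\to\int V$. Hence $V_j\to V$ in $\Lp^1$ and, along a further subsequence, almost everywhere and with an integrable majorant. Almost every slice therefore converges strictly, also on each subinterval whose endpoints are not jump points. The same applies to vertical slices, and Lemma~\ref{lem1d} gives the second claim.

For $\varphi\in\Cs_c(\Omega\times\R^m)$, Lemma~\ref{lem1d} also shows that the integrals $\int\varphi(s,t,u_j)\,\pd_1u_j\,\dd s$ converge for almost every $t$ to the corresponding integral along the completed graph of $u(\cdot,t)$. We integrate in $t$, using dominated convergence and the slicing theorems~\cite[Theorems~3.107 and~3.108]{AFP}. This proves convergence of the first column of $\gamma[u_j]$, and the second is treated likewise. The limit does not depend on the subsequence.
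\end{proof}

Since smooth maps are strictly dense, $\ell_{x,r}[u]$ is a closed loop for almost every $x\in\Omega_r$.

\subsection{Plateau energies and surface energies}
The Plateau energy is unchanged by orientation-preserving bi-Lipschitz reparametrisations of $\pd Q$, since these extend radially to $Q$. In particular,
\begin{equation}\label{eqPsmooth}
P_h(\ell_{x,r}[v])\leq\int_{Q_r(x)}h(M(\nabla v))\;\dd x'\qquad\text{for locally Lipschitz }v.
\end{equation}
Shrinking a competitor and inserting the affine homotopy between two loops in the remaining collar, we also find
\begin{equation}\label{eqPcont}
|P_h(\ell)-P_h(\ell')|\leq C\|\ell-\ell'\|_\infty(\len\ell+\len\ell').
\end{equation}
By Lemma~\ref{lemslice}, $p_r[u]$ is thus an almost everywhere limit of continuous functions on $\Omega_r$, and so it is measurable.

\begin{definition}\label{defdet}
$\Det[u]$ is the finite $\Lambda^2\R^m$-valued measure on $\Omega$, if there is one, such that
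\[
\Det[u](Q_r(x))=\frac12\oint_{\pd Q}\ell_{x,r}[u]\wedge\dd\ell_{x,r}[u]\qquad\text{for all $r>0$ and almost all }x\in\Omega_r.
\]
These values determine it uniquely. Its singular part is denoted by $\Det^s[u]$.
\end{definition}

\begin{lemma}\label{lemlower}
Let locally Lipschitz maps $u_j$ converge separately strictly to $u$, and suppose that the measures $h(M(\nabla u_j))\Lcal^2$ are bounded and converge weakly* in $\Omega$ to $\nu$. Then $M(\nabla u_j)\Lcal^2\wsc\Det[u]$ and, for every $r$,
\[
p_r[u](x)\leq r^{-2}\nu(Q_r(x))\quad\text{almost everywhere},\qquad\int p_r[u]\;\dd x\leq\nu(\Omega).
\]
\end{lemma}

\begin{proof}
For almost every $x\in\Omega_r$ we have $\nu(\pd Q_r(x))=0$, and the loops converge as in Lemma~\ref{lemslice}. The first inequality follows from~\eqref{eqPsmooth} and~\eqref{eqPcont}, and the second from Fubini's Theorem. By Stokes' Theorem, $M(\nabla u_j)\Lcal^2$ satisfies the identity of Definition~\ref{defdet} for $u_j$. Since $c|\cdot|\leq h$, every weak* limit point satisfies it for $u$.
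\end{proof}

That the limit of the minors depends only on $u$ is a form of Mucci's uniqueness theorem~\cite{Muc}. The surface energy in Theorem~\ref{thmA} involves the following notion.

\begin{definition}\label{deflines}
The jump lines of $u$ are \textbf{approximately differentiable} if, up to an $\Hcal^1$-negligible set, $\Jcal_u$ is a countable disjoint union of sets $x(E)$ of the following kind. The map $x\colon I\to\Omega$ is a unit-speed $\Cs^1$-embedding of an interval, $E\subset I$ is a Borel set, and there are $p,q\in\Cs^1(I;\R^m)$, with $q$ nowhere zero, such that
\[
x'(t)=n_u(x(t))^\perp,\qquad L_u(x(t))=p(t)+\R q(t)\qquad\text{for }t\in E.
\]
We then set $w_u(x(t),p(t)+sq(t)):=p'(t)+sq'(t)$.
\end{definition}

The \textbf{ruled surface} $(t,s)\mapsto(x(t),p(t)+sq(t))$ is of class $\Cs^1$. Over $x(E)$ its tangent plane is spanned by $(0,[u])$ and $(n_u^\perp,w_u)$. It follows that $[u]\wedge w_u$ is $|\gamma[u]|$-almost everywhere independent of the choices made.

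\subsection{Monotone parametrisations}\label{secmono}
Fix an open disc $\bB\supset\overline\Omega$. A continuous surjection $X\colon\overline\bB\to\overline\bB$ is \textbf{monotone} if all its fibres are connected. Preimages of connected sets are then connected. Uniform limits of homeomorphisms of $\overline\bB$ are monotone.

\begin{definition}\label{defparam}
A \textbf{monotone parametrisation over} $u\in\Lp^1(\Omega;\R^m)$ is a pair $F=(X,Y)$ such that
\begin{enumerate}[(a)]
\item $X\colon\overline\bB\to\overline\bB$ is monotone, $X(\pd\bB)\subset\pd\bB$, $X\in\W^{1,2}(\bB;\R^2)$ and $\det\nabla X\geq0$;
\item $Y\in\W^{1,2}_{\rm loc}(U;\R^m)$ and $\nabla Y\in\Lp^2(U)$, where $U:=X^{-1}(\Omega)$;
\item $F_\#(J_F\,\Lcal^2\res U)=\gr^u_\#(\Lcal^2\res\Omega)$.
\end{enumerate}
Its energy is $\Ecal[F]:=\int_U\Phi(\xi_F)\,\dd z$. We call $F$ \textbf{taut} if $u\in\BV(\Omega;\R^m)$ and
\[
\int_U|N_Fe_i|\;\dd z\leq|D_iu|(\Omega)\qquad\text{for }i=1,2.
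\]
\end{definition}

For a homogeneous integrand $\Psi$ we define the following finite measures on $\Omega$:
\[
\mu_F^\Psi:=X_\#\big(\Psi(\xi_F)\Lcal^2\res U\big),\qquad\nu_F:=X_\#\big(h(M(\nabla Y))\Lcal^2\res U\big).
\]
Two results on planar Sobolev maps will be used.

\begin{theorem}[Iwaniec \& Onninen~\cite{IO}]\label{thmIO}
If $X\colon\overline\bB\to\overline\bB$ is monotone and belongs to $\W^{1,2}(\bB;\R^2)$, then there are smooth diffeomorphisms of $\bB$ onto itself which converge to $X$ uniformly and strongly in $\W^{1,2}$.
\end{theorem}

\begin{theorem}[M\"uller~\cite{Mul}]\label{thmMuller}
If $(X_j)_j$ is bounded in $\W^{1,2}(\bB;\R^2)$ and $\det\nabla X_j\geq0$, then $(\det\nabla X_j)_j$ is equi-integrable on compact subsets of $\bB$.
\end{theorem}

\section{Strict relaxation versus distributional minors}\label{seccompare}

This section relates Theorem~\ref{thmA} to earlier results. Nothing in it is used in the proofs.

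If the traces $u^\pm$ are Lipschitz along a jump curve, then $w_u(x,u^\theta)$ can be taken to be the tangential derivative of $u^\theta$. For the area, the third term in Theorem~\ref{thmA} is then the area of the ruled surface found in~\cite{BCS2}. In general only the line $L_u$ is differentiable, not the traces: if $u$ takes values in a fixed line, its traces can be arbitrary integrable functions, while $p_r[u]=0$.

By~\eqref{eqL1close} below, the atoms of $\Pcal_h[u]$ are given by
\[
\Pcal_h[u](\{x_0\})=\lim_{r\to0}\frac1{r^2}\int_{\{x\colon x_0\in Q_r(x)\}}P_h(\ell_{x,r}[u])\;\dd x.
\]
For $h=|\cdot|$ this is $\pi$ at the centre of the vortex and the area of the target triangle at a triple junction, in agreement with~\cite{BCS1}. A loop can have positive Plateau energy although it encloses no oriented area. This is the known source of the gap between relaxed and distributional Jacobians at isolated singularities~\cite{FFM,Pao,DeP}. Theorem~\ref{thmA} shows that no gap arises on $\Rcal_u$. Off $\Rcal_u$ the gap can be diffuse, even for Sobolev maps.

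\begin{example}\label{exdiffuse}
Let $m=2$, $h=|\cdot|$ and $\Omega=B(0,10)$. Let $D$ be the closed unit disc and let $\beta\colon D\to Q$ be an orientation-preserving bi-Lipschitz homeomorphism. For $i=0,1$ set
\[
S_i(x):=\tfrac14x+(i-\tfrac12)e_1,\qquad A_i(s,t):=\big(s,\tfrac12(t+i)\big),\qquad T:=A_0(\pd Q)\cup A_1(\pd Q).
\]
In the graph $T$, the loop $\pd Q$ is homotopic to the product of the loops $A_i(\pd Q)$. Hence there is a Lipschitz map $v$ from the closure of $D\setminus(S_0D\cup S_1D)$ to $T$ with $v=\beta$ and $v\circ S_i=A_i\circ\beta$ on $\pd D$. Extend $v$ inwards by the rule $v\circ S_i=A_i\circ v$, and outwards $0$-homogeneously.

Define $v_n$ by replacing $v$, in each of the $2^n$ discs $S_{i_1}\cdots S_{i_n}D$, with the rescaled copy of $A_{i_1}\cdots A_{i_n}\beta$. On the union of these discs, the integrals of $|\nabla v|$ and $|\nabla v_n|$ are at most $C2^{-n}$. Put
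\[
G(s,t):=(\cos2\pi s,\ \sin2\pi s+t),\qquad u_n:=G\circ v_n,\qquad u:=G\circ v.
\]
Then $u_n\to u$ in $\W^{1,1}$. The function $\det\nabla u_n$ vanishes outside the discs. On each disc it has integral $0$ and absolute integral $4\cdot2^{-n}$. Lemma~\ref{lemlower} gives $\Det[u]=0$ and $\Pcal[u]\leq4\kappa$, where $\kappa$ is the uniform probability measure on the limiting Cantor set.

On any square surrounding $D$, the loop of $u$ is a reparametrisation of $G|_{\pd Q}$. Its winding number is $\pm1$ almost everywhere on the symmetric difference of two distinct unit discs, so its Plateau energy is positive. By~\eqref{eqL1close}, $\Pcal[u]\neq0$. Therefore $\Pcal^0[u]=\Pcal[u]$ is nonzero and has no atoms, although $\Det[u]=0$.
\end{example}

\section{Parametrisation of the limit graph}\label{secparam}

The two propositions of this section allow us to pass from sequences of graphs to monotone parametrisations and back.

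\begin{proposition}\label{propcompact}
Let $V_j\subset\Omega$ be open sets which eventually contain each compact subset of $\Omega$. Let $u_j\colon V_j\to\R^m$ be locally Lipschitz, with $u_j\to u\in\Lp^1(\Omega;\R^m)$ in $\Lp^1_{\rm loc}(\Omega)$ and $\sup_j\int_{V_j}|\Mcal(\nabla u_j)|\,\dd x<\infty$. Then there are a subsequence and a monotone parametrisation $F$ over $u$ such that
\[
\int_U\Psi(\xi_F)\;\dd z\leq\liminf_{j\to\infty}\int_{V_j}\Psi(\Mcal(\nabla u_j))\;\dd x
\]
for every convex homogeneous integrand $\Psi\geq0$.
\end{proposition}

\begin{proof}
\emph{Step 1:} We may assume that $u_j$ is smooth. Choose $\chi_j\in\Cs_c^\infty(V_j;[0,1])$, eventually equal to $1$ on each compact subset of $\Omega$, and consider the smooth metric
\[
G_j:=I+\chi_j\nabla u_j^T\nabla u_j\qquad\text{on }\overline\bB.
\]
By uniformisation there is an orientation-preserving diffeomorphism $X_j$ of $\overline\bB$ which fixes three given boundary points and for which $X_j^*G_j$ is conformal to the Euclidean metric. Put $Y_j:=u_j\circ X_j$ and $F_j:=(X_j,Y_j)$ on $X_j^{-1}(V_j)$. Conformality gives
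\begin{equation}\label{eqdirichlet}
\int_\bB|\nabla X_j|^2+(\chi_j\circ X_j)|\nabla Y_j|^2\;\dd z=2\int_\bB\sqrt{\det G_j}\;\dd x\leq C.
\end{equation}

The maps $X_j$ are equicontinuous by the Courant--Lebesgue argument. Indeed, for $z\in\overline\bB$ and small $\delta$, \eqref{eqdirichlet} provides $\rho\in(\delta,\sqrt\delta)$ such that $X_j(\overline\bB\cap\pd B(z,\rho))$ has length at most $C|\log\delta|^{-1/2}$. The Jordan domain $X_j(\bB\cap B(z,\rho))$ is bounded by this curve and possibly by an arc of $\pd\bB$ with the same endpoints. That arc contains at most one of the three fixed points, so it is short as well.

Along a subsequence, $X_j\to X$ uniformly and weakly in $\W^{1,2}$. The Jacobians converge as distributions and hence, by Theorem~\ref{thmMuller}, weakly in $\Lp^1_{\rm loc}(\bB)$. So $X$ satisfies (a) of Definition~\ref{defparam}, and $U=X^{-1}(\Omega)$ is a connected open subset of $\bB$.

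\emph{Step 2:} On each $U'\Subset U$ we eventually have $\chi_j\circ X_j=1$, so that $\int_{U'}|\nabla Y_j|^2\leq C$ with $C$ independent of $U'$. For $\varphi\in\Cs_c(\Omega\times\R^m)$ and large $j$,
\begin{equation}\label{eqpush}
\int\varphi(x,u_j)\;\dd x=\int\varphi(F_j)J_{F_j}\;\dd z,
\end{equation}
and the integrands on the right are supported in a fixed compact subset of $U$.

Suppose that the means of $Y_j$ over a fixed disc compactly contained in $U$ were unbounded. By Poincar\'e's inequality, $|Y_j|\to\infty$ locally in measure along a subsequence. By equi-integrability the right-hand side of~\eqref{eqpush} would tend to zero for every $\varphi$. This is impossible, since the left-hand side tends to $\int\varphi(x,u)\,\dd x$. We may therefore assume that $Y_j\to Y$ weakly in $\W^{1,2}_{\rm loc}(U)$ and almost everywhere, where $Y$ satisfies (b). Egorov's Theorem and the weak convergence of $J_{F_j}$ allow us to pass to the limit in~\eqref{eqpush}, which gives (c).

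\emph{Step 3:} The minors $\xi_{F_j}$ converge to $\xi_F$ as distributions and are bounded in $\Lp^1(U')$. They thus converge weakly* as measures on each open $U'\Subset U$. Reshetnyak's Lower Semicontinuity Theorem, with $\Psi:=\infty$ outside $\bH$, and a change of variables yield
\[
\int_{U'}\Psi(\xi_F)\;\dd z\leq\liminf_{j\to\infty}\int_{U'}\Psi(\xi_{F_j})\;\dd z\leq\liminf_{j\to\infty}\int_{V_j}\Psi(\Mcal(\nabla u_j))\;\dd x.
\]
It remains to let $U'\uparrow U$.
\end{proof}

Let $\Theta_\eps$ be the flow of a smooth, compactly supported vector field which is uniformly transversal to $\pd\Omega$ and points outwards. Then $\Theta_\eps\to\mathrm{id}$ in $\Cs^1$, and $\Theta_\eps^{-1}(\overline\Omega)\subset\Omega$ for small $\eps>0$.

\begin{proposition}\label{propapprox}
Let $F$ be a monotone parametrisation over $u$. There are maps $u_k\in\Cs^\infty(\overline\Omega;\R^m)$ and smooth maps $F_k=(X_k,Y_k)$ on $U$ such that:
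\begin{enumerate}[(i)]
\item $\sum_k\|F_k-F\|_{\W^{1,2}(U)}<\infty$, and $Y_k=u_k\circ X_k$ wherever $X_k\in\Omega$;
\item for all bounded continuous $\varphi$ on $\R^2\times\R^m$ and all homogeneous integrands $\Psi$,
\[
\int_\Omega\varphi(x,u_k)\Psi(\Mcal(\nabla u_k))\;\dd x\to\int_U\varphi(F)\Psi(\xi_F)\;\dd z;
\]
\item $u_k\to u$ in $\Lp^1(\Omega;\R^m)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\widehat X_k\to X$ be the diffeomorphisms of Theorem~\ref{thmIO}. Their Jacobians converge in $\Lp^1$ to $\det\nabla X$, which is nonnegative and, by (c), not identically zero. So $\widehat X_k$ preserves orientation for large $k$. Choose $\eps_k\to0$ so slowly that
\[
\|\widehat X_k-X\|_\infty<\dist\big(\Theta_{\eps_k}^{-1}(\overline\Omega),\pd\Omega\big),
\]
and put $X_k:=\Theta_{\eps_k}\circ\widehat X_k$. Then $X_k\to X$ uniformly and in $\W^{1,2}$, and $X_k^{-1}(\overline\Omega)$ is a compact subset of $U$. Each point of $U$ eventually lies in $U_k:=X_k^{-1}(\Omega)$. Take $Y_k\in\Cs^\infty(U;\R^m)$ with $Y_k-Y\to0$ in $\W^{1,2}(U)$ and set $u_k:=Y_k\circ X_k^{-1}$. A subsequence satisfies (i).

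The left-hand side in (ii) equals $\int_{U_k}\varphi(F_k)\Psi(\xi_{F_k})\,\dd z$. Since $F_k\to F$ almost everywhere and $\xi_{F_k}\to\xi_F$ in $\Lp^1(U)$, we obtain (ii). For $\Psi(t,A,\zeta)=t$ it says that $\gr^{u_k}_\#\Lcal^2\to\gr^u_\#\Lcal^2$ narrowly, that is, $u_k\to u$ in measure. For $\Psi=|A|$ it shows that $(\nabla u_k)_k$ is bounded in $\Lp^1$. Poincar\'e's inequality and Rellich's Theorem now give (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Proposition~\ref{propapprox} gives $\Fo[u]\leq\Ecal[F]$ for every $F$. If $\Fo[u]<\infty$, choose $u_j\to u$ with $\Fcal[u_j]\to\Fo[u]$. The graphs have bounded area by the lower bounds on $g$. Proposition~\ref{propcompact} provides $F$ with $\Ecal[F]\leq\Fo[u]$.
\end{proof}

\section{Localisation on the graph}\label{secloc}

Throughout this section $F$ is a taut parametrisation over $u$, and $u_k$, $F_k$ are as in Proposition~\ref{propapprox}.

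At almost every $z\in U$, the maps $z'\mapsto\rho^{-1}(F(z+\rho z')-F(z))$ converge in $\W^{1,2}(B(0,1))$ to $z'\mapsto\nabla F(z)z'$ as $\rho\to0$. By the Lusin--Whitney approximation, almost all of $\{\xi_F\neq0\}$ is covered by compact sets $E_n$ of such points on which $(F,\nabla F)$ agrees with a $\Cs^1$-embedding and its gradient. Let $\Sigma_n\supset F(E_n)$ be the embedded surface, and put
\[
U_0:=\bigcup_nE_n,\qquad U_1:=\{z\in U_0\colon(J_F,N_F)(z)\neq0\}.
\]
The points of $U_0\setminus U_1$ are those at which the tangent plane is vertical.

\subsection{Identification of the lifting}
The first result shows that the non-vertical sheets of $F$ do not cancel and that together they make up the lifting of $u$.

\begin{proposition}\label{proplifting}
Let $\lambda:=F_\#(|\xi_F|\Lcal^2\res U_1)$. There is a Borel field of unit vectors $\tau=(\tau^0,\tau^1,\tau^2)$ such that $\xi_F=|\xi_F|\,\tau\circ F$ almost everywhere in $U_1$, and
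\begin{equation}\label{eqlifting}
\gr^u_\#(\Lcal^2\res\Omega)=\tau^0\lambda,\qquad\gamma[u]=\tau^1\lambda.
\end{equation}
Moreover, $u_k\to u$ area-strictly, and
\begin{gather}
X_\#(\xi_F\Lcal^2\res U)=(\Lcal^2,Du,\Det[u]),\qquad X_\#(|N_F|\Lcal^2\res U)=|Du|,\label{eqprojected}\\
p_r[u](x)\leq r^{-2}\nu_F(Q_r(x))\qquad\text{for all $r$ and almost all }x.\label{eqpnu}
\end{gather}
\end{proposition}

\begin{proof}
By tautness, Proposition~\ref{propapprox} and lower semicontinuity of the variation, $u_k\to u$ separately strictly. Lemma~\ref{lemslice} and Proposition~\ref{propapprox}(ii) give
\[
\gamma[u]=F_\#(N_F\Lcal^2\res U).
\]
Let $\vartheta_i$ be a Borel unit polar of $\gamma[u]e_i$, a measure of total mass $|D_iu|(\Omega)$. Then
\[
|D_iu|(\Omega)=\int_U\vartheta_i(F)\cdot N_Fe_i\;\dd z\leq\int_U|N_Fe_i|\;\dd z\leq|D_iu|(\Omega).
\]
Hence $N_Fe_i=|N_Fe_i|\,\vartheta_i(F)$ almost everywhere.

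The surfaces $\Sigma_n$ have the same tangent planes almost everywhere on their intersections. Thus, outside a negligible subset of $U_0$, the vector $\xi_F(z)/|\xi_F(z)|$ is a Borel function of $F(z)$ up to its sign. If $J_F(z)\neq0$, the sign is fixed by $J_F\geq0$. If $N_F(z)e_i\neq0$, it is fixed by $\vartheta_i(F(z))$. This defines $\tau$, and~\eqref{eqlifting} follows.

Taking total variations in~\eqref{eqlifting} gives the second identity in~\eqref{eqprojected}, as well as
\[
\int_U|(J_F,N_F)|\;\dd z=|(\Lcal^2,Du)|(\Omega).
\]
By Proposition~\ref{propapprox}(ii), this is area-strict convergence. The remaining claims follow from Proposition~\ref{propapprox}(ii) and Lemma~\ref{lemlower}, applied to $(u_k)_k$ with $\nu=\nu_F$.
\end{proof}

\begin{corollary}\label{cortaut}
For every $u\in\BV(\Omega;\R^m)$, $\Fs[u]=\min\{\Ecal[F]\colon F\text{ is taut over }u\}$.
\end{corollary}

\begin{proof}
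Propositions~\ref{propapprox} and~\ref{proplifting} give $\Fs[u]\leq\Ecal[F]$ for every taut $F$. If $\Fs[u]<\infty$, a recovery sequence has bounded area and converges separately strictly. Apply Proposition~\ref{propcompact} with $\Psi=|Ae_i|$ and $\Psi=\Phi$.
\end{proof}

\subsection{Localisation in cylinders}
Let $S_F$ be the countable set of $x\in\Omega$ whose fibre $X^{-1}(x)$ has positive area. The idea of the next lemma is the following. The projection of a curve which leaves the fibre over $x$ has to cross all small circles about $x$. On suitable circles, the graph lies in a thin cylinder about $\{x\}\times K$.

\begin{lemma}\label{lemcylinder}
Let $z\in U_0$ and $x:=X(z)\notin S_F$. Suppose that $X^{-1}(x)\neq\{z\}$ and that $K$ confines $u$ at $x$. Then $Y(z)\in K$, and $K$ is not a point.
\end{lemma}

\begin{proof}
Write $\Gamma_\rho:=\pd B(z,\rho)$. For almost every small $\rho$, the trace of $F$ on $\Gamma_\rho$ is continuous, $F_k\to F$ uniformly on $\Gamma_\rho$ by Proposition~\ref{propapprox}(i), and $\Gamma_\rho\not\subset X^{-1}(x)$ because $x\notin S_F$. Since $z\in U_0$, there is a sequence of such radii $\rho\to0$ along which
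\begin{equation}\label{eqellipse}
\sup_{z'\in\Gamma_\rho}|F(z')-F(z)-\nabla F(z)(z'-z)|=o(\rho).
\end{equation}
The fibre $X^{-1}(x)$ is connected and contains $z$ and another point, so it meets $\Gamma_\rho$ for small $\rho$. Fix such a radius from the sequence. Then $X(\Gamma_\rho)$ contains $x$ and some point $x'\neq x$.

Let $\eps>0$, take a small $r<\min\{\eps,|x'-x|\}$, and let $r_k$ be as in Lemma~\ref{lemcircles}(ii). For large $k$ the connected set $X_k(\Gamma_\rho)$ has points inside $B(x,r/2)$ and outside $B(x,r)$. So there is $z_k\in\Gamma_\rho$ with $X_k(z_k)\in\pd B(x,r_k)$. As $Y_k(z_k)=u_k(X_k(z_k))$, we have
\[
F_k(z_k)\in B(x,\eps)\times\{y\colon\dist(y,K)\leq\eps\}.
\]
Letting $k\to\infty$ and then $\eps\to0$, we see that the compact set $F(\Gamma_\rho)$ meets $\{x\}\times K$.

By~\eqref{eqellipse}, letting $\rho\to0$ gives $Y(z)\in K$. If $K$ were a point, we would have $F(z)\in F(\Gamma_\rho)$ for all these radii. This contradicts~\eqref{eqellipse}, since $\nabla F(z)$ is injective.
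\end{proof}

\begin{proposition}\label{propregular}
Let $\boldsymbol\mu:=(\Lcal^2,Du,\Det[u])$. For every homogeneous integrand $\Psi$,
\[
\mu_F^\Psi=\Psi(\boldsymbol\mu)\qquad\text{on }\Rcal_u\setminus S_F.
\]
If $\nu_F$ has no atom in $\Rcal_u$, this holds on all of $\Rcal_u$. Moreover, the absolutely continuous part of $\boldsymbol\mu$ is $\Mcal(\nabla u)\Lcal^2$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemcylinder}, $X$ is injective on $U_0\cap X^{-1}(\Rcal_u\setminus S_F)$. In view of~\eqref{eqprojected}, on $\Rcal_u\setminus S_F$ we therefore have $|\boldsymbol\mu|=X_\#(|\xi_F|\Lcal^2)$, and the polar of $\boldsymbol\mu$ at $X(z)$ is $\xi_F(z)/|\xi_F(z)|$. This proves the first claim. It also shows that the polar is a multiple of some $\Mcal(A)$ wherever its first entry is positive, which proves the last claim.

By~\eqref{eqprojected}, $(J_F,N_F)=0$ almost everywhere on each fibre. If $\nu_F(\{x\})=0$, then $\xi_F=0$ almost everywhere on $X^{-1}(x)$, so neither $\mu^\Psi_F$ nor $\Psi(\boldsymbol\mu)$ charges $x$. This gives the second claim.
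\end{proof}

\subsection{Localisation over \texorpdfstring{$\Jcal_u$}{the jump set}}

\begin{proposition}\label{propjump}
The jump lines of $u$ are approximately differentiable. There is a Borel set $\Jcal_F'\subset\Jcal_u$ with $\Hcal^1(\Jcal_u\setminus\Jcal_F')=0$ such that, for every homogeneous integrand $\Psi$,
\[
\mu_F^\Psi\res\Jcal_F'=\Big(\int_0^1\Psi\big(0,\,[u]\otimes n_u,\,[u]\wedge w_u(x,u^\theta)\big)\;\dd\theta\Big)\Hcal^1\res\Jcal_u.
\]
\end{proposition}

\begin{proof}
\emph{Step 1:} On $\Jcal_u\times\R^m$, \eqref{eqlifting} gives $\tau^0=0$, and hence $\tau^1\neq0$, $\lambda$-almost everywhere. There, $\lambda$ has the same negligible sets as $|\gamma[u]|$, which is the integral over $\Hcal^1\res\Jcal_u$ of the length measures on the segments $\{x\}\times[u^-(x),u^+(x)]$. Also,
\[
\frac{\tau^1}{|\tau^1|}=\frac{[u]\otimes n_u}{|[u]|}.
\]
By~\eqref{eqwall}, $|\gamma[u]|$-almost every point over $\Jcal_u$ lies on a surface $\Sigma_n$ whose tangent plane at that point is spanned by $(0,[u])$ and a vector $(n_u^\perp,w)$. Call such points good.

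Up to a negligible set, $\Jcal_u$ is a countable disjoint union of sets $x(E)$, where $x$ is a unit-speed $\Cs^1$-embedding and $x'=n_u^\perp$ on $E$. Fix one of them. For $1\leq i\leq m$ and $s\in\R$, let $E_{i,s}$ be the set of $t\in E$ for which $s$ lies strictly between $u_i^-(x(t))$ and $u_i^+(x(t))$. For such $t$, let $y_{i,s}(t)$ be the point of $L_u(x(t))$ with $i$-th coordinate $s$. By Fubini's Theorem, for almost every $s$ the point $(x(t),y_{i,s}(t))$ is good for almost every $t\in E_{i,s}$.

At a good point of this form, with parameter $t_0$, the surface $\Sigma_n$ is transversal to the hyperplane $\{y_i=s\}$. The intersection is locally a $\Cs^1$-curve, and the horizontal part of its tangent is a nonzero multiple of $x'(t_0)$. So the curve is locally a graph over the coordinate $x\cdot x'(t_0)$, which is also a local coordinate on the arc $x(\cdot)$. Countably many such curves cover the good points in question. Hence $E_{i,s}$ splits, up to a negligible set, into countably many Borel sets on each of which $y_{i,s}$ agrees with a $\Cs^1$-function.

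We use this for a countable dense set of levels $s$. Every $t\in E$ lies in some $E_{i,s}\cap E_{i,s'}$ with $s\neq s'$. Taking $p=y_{i,s}$ and $q=y_{i,s'}-y_{i,s}$ on the resulting pieces gives the decomposition required in Definition~\ref{deflines}.

\emph{Step 2:} We have $\lambda\ll\Hcal^2$, and the tangent planes of the $\Sigma_n$ agree with those of the ruled surfaces almost everywhere on their intersections. Therefore
\[
\frac{\tau}{|\tau^1|}=\frac{(0,\,[u]\otimes n_u,\,[u]\wedge w_u)}{|[u]|}\qquad\lambda\text{-almost everywhere over }\Jcal_u.
\]
As $\Psi(\tau)\lambda=\Psi(\tau/|\tau^1|)\,|\gamma[u]|$ there, the contribution of $U_1$ to $\mu^\Psi_F\res\Jcal_u$ is the measure in the statement.

\emph{Step 3:} It remains to exclude vertical sheets. Let $\Jcal'_F$ be a Borel set of full $\Hcal^1$-measure in $\Jcal_u$ such that each $x\in\Jcal'_F$ has the following properties: $x$ lies in one of the pieces from Step~1, $L_u(x)$ confines $u$ at $x$, $x\notin S_F$, and $x\in X(U_1)$. The last condition holds $|Du|$-almost everywhere by~\eqref{eqprojected}.

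Let $z\in U_0\setminus U_1$ and $x=X(z)\in\Jcal'_F$. The fibre over $x$ also contains a point of $U_1$, so Lemma~\ref{lemcylinder} gives $Y(z)\in L_u(x)$. Thus $F(z)$ lies on one of the ruled surfaces. The tangent plane of $F$ at $z$ is vertical, whereas the ruled surfaces have no vertical tangent planes. Such points $z$ therefore form a negligible set.
\end{proof}

\section{Recovery sequences and relaxation}\label{secrecovery}

The results so far hold for every taut parametrisation. We now construct one with the least possible vertical energy, and then combine it with Section~\ref{secloc} to prove Theorem~\ref{thmA}.

\subsection{Primitive recovery sequences}
The maps built in the next proof are nearly piecewise constant. In general they neither converge strictly nor are optimal for $\Fcal$. Both defects disappear when we pass to the limiting parametrisation and approximate it again.

\begin{proposition}\label{propgrid}
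Let $u\in\BV(\Omega;\R^m)$ and $\Lambda:=\liminf_{r\to0}\int p_r[u]\,\dd x<\infty$. Then there is a taut parametrisation $F_*$ over $u$ with $\nu_{F_*}(\Omega)\leq\Lambda$.
\end{proposition}

\begin{proof}
\emph{Step 1:} For $a\in[0,r)^2$ consider the grid $a+r\mathbb Z^2$ and set
\[
S(a):=\sum_{x\in(a+r\mathbb Z^2)\cap\Omega_r}P_h(\ell_{x,r}[u]).
\]
The mean of $S$ over $[0,r)^2$ is $\int p_r[u]\,\dd x$. Let $T_i(a)$ be $r$ times the sum of the variations of $u$ along the grid lines parallel to $e_i$. Extend $u$ by zero, and let $u^a(x)$ be its value at the grid point nearest to $x$. By continuity of translations in $\Lp^1$, the means of
\[
\big|T_i(a)-|D_iu|(\Omega)\big|\qquad\text{and}\qquad\|u^a-u\|_{\Lp^1}
\]
tend to zero with $r$. These quantities are thus $o(1)$ on a set of shifts of relative measure $1-o(1)$. Along a suitable sequence $r\to0$ we can therefore choose $a=a(r)$, outside all exceptional sets, such that
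\begin{equation}\label{eqshift}
\limsup S(a)\leq\Lambda,\qquad T_i(a)\to|D_iu|(\Omega),\qquad u^a\to u\text{ in }\Lp^1.
\end{equation}

\emph{Step 2:} For each grid square $Q_r(x)\subset\Omega$ choose a competitor $W_x$ for $P_h(\ell_{x,r}[u])$, in such a way that the energies add up to at most $S(a)+r$. Let $\kappa\colon[0,1]\to[0,1]$ be $0$ on $[0,\frac12-\delta]$, $1$ on $[\frac12+\delta,1]$, and affine in between. Define
\[
v(x+rs):=W_x\big(\kappa(s_1),\kappa(s_2)\big),\qquad s\in Q.
\]
Adjacent squares use the same parametrisation of their common side. Hence $v$ is locally Lipschitz on the interior $V$ of the union of the squares.

The minors $M(\nabla v)$ vanish outside the central squares of side $2\delta r$, and on these $v$ is a rescaled copy of $W_x$. So
\[
\int_Vh(M(\nabla v))\;\dd x\leq S(a)+r.
\]
As $\delta\to0$ we have $v\to u^a$ in $\Lp^1(V)$. Furthermore,
\[
\int_{Q_r(x)}|\pd_1v|\;\dd x'=r\int_0^1\len W_x(\cdot,\kappa(s_2))\;\dd s_2\to\frac r2\big(\len W_x(\cdot,0)+\len W_x(\cdot,1)\big).
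\]
The lengths on the right are the variations of $u$ on the two horizontal sides. The same holds for $\pd_2v$, and each side belongs to at most two squares. We can thus fix $\delta$ with
\[
\|v-u^a\|_{\Lp^1(V)}\leq r,\qquad\int_V|\pd_iv|\;\dd x\leq T_i(a)+r\quad(i=1,2).
\]
By~\eqref{eqshift} and $h\geq c|\cdot|$, these maps satisfy the hypotheses of Proposition~\ref{propcompact} as $r\to0$. Its conclusion, for $\Psi=|Ae_i|$ and $\Psi=h(\zeta)$, is the claim.
\end{proof}

\begin{proposition}\label{propoptimal}
In the situation of Proposition~\ref{propgrid}, $p_r[u]\Lcal^2$ converges weakly* and in mass to $\Pcal_h[u]:=\nu_{F_*}$. Every taut $F$ over $u$ satisfies $\nu_F\geq\Pcal_h[u]$, and $\Pcal_h[u]$ has no atom in $\Rcal_u$.
\end{proposition}

\begin{proof}
Put $q_r(x):=r^{-2}\nu_{F_*}(Q_r(x))$ for $x\in\R^2$. Then $\int q_r\,\dd x=\nu_{F_*}(\Omega)\leq\Lambda$. Together with~\eqref{eqpnu} and the definition of $\Lambda$, this gives
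\begin{equation}\label{eqL1close}
0\leq p_r[u]\leq q_r,\qquad\|q_r-p_r[u]\|_{\Lp^1}\to0\quad\text{as }r\to0.
\end{equation}
This proves the convergence, and shows that $\nu_{F_*}(\Omega)=\Lambda$. Letting $r\to0$ in~\eqref{eqpnu} gives $\nu_F\geq\Pcal_h[u]$.

Now let $x\in\Rcal_u$, let $y_0$ be the approximate limit of $u$ at $x$, and let $u_k$ be the smooth maps associated with $F_*$. Given $\eps>0$, take $r<\eps$ and $r_k$ as in Lemma~\ref{lemcircles}(ii) with $K=\{y_0\}$. We replace the part of the graph of $u_k$ over $B(x,r_k)$ by a cone inside the cylinder $B(x,r_k)\times\overline{B(y_0,\eps)}$, setting
\[
\widetilde u_k(x+te):=y_0+t\big(u_k(x+e)-y_0\big)\qquad\text{for }|e|=r_k,\ 0\leq t\leq1,
\]
and $\widetilde u_k:=u_k$ elsewhere. On $B(x,r_k)$ we have $\int|\nabla\widetilde u_k|\leq Cr\eps$ and $\int|M(\nabla\widetilde u_k)|\leq C\eps^2$. By Proposition~\ref{propapprox}(ii),
\[
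\limsup_{k\to\infty}\int_\Omega h(M(\nabla\widetilde u_k))\;\dd x\leq\Lambda-\Pcal_h[u](\{x\})+C\eps^2.
\]
A diagonal sequence with $\eps\to0$ converges strictly to $u$. Lemma~\ref{lemlower}, applied to a subsequence of it, gives $\Lambda\leq\Lambda-\Pcal_h[u](\{x\})$.
\end{proof}

\subsection{Relaxation}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $\Lambda:=\liminf_{r\to0}\int p_r[u]\,\dd x$. If $\Lambda=\infty$, then~\eqref{eqpnu} shows that there is no taut parametrisation, and $\Fs[u]=\infty$ by Corollary~\ref{cortaut}.

Suppose that $\Lambda<\infty$. Then $\Fs[u]\leq\Ecal[F_*]<\infty$. Proposition~\ref{propoptimal} shows that the lower limit is a limit. Assertion (i) follows from Propositions~\ref{proplifting}, \ref{propregular} and~\ref{propoptimal}, and (ii) is contained in Proposition~\ref{propjump}.

For (iii), let $F$ be any taut parametrisation over $u$. Split $\Omega$ into
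\[
\Rcal_u,\qquad\Jcal':=\Jcal'_F\cap\Jcal'_{F_*},\qquad Z:=\Omega\setminus(\Rcal_u\cup\Jcal'),
\]
so that $\Hcal^1(Z)=0$. We compare $\mu_F^\Phi$ and $\mu_{F_*}^\Phi$ on each of these sets.

On $\Rcal_u$, Jensen's inequality and~\eqref{eqprojected} give $\mu_F^\Phi\geq\Phi(\boldsymbol\mu)$. Equality holds for $F_*$ by Propositions~\ref{propregular} and~\ref{propoptimal}. The set $\Rcal_u$ has full Lebesgue measure and does not meet $\Jcal_u$. Hence $\Phi(\boldsymbol\mu)(\Rcal_u)$ is the sum of the first two terms in (iii).

On $\Jcal'$, Proposition~\ref{propjump} shows that both measures have the third term in (iii) as their mass. With $\Psi=h(\zeta)$, it also shows that $\Pcal_h[u]\res\Jcal'\ll\Hcal^1\res\Jcal_u$. Consequently $\Pcal^0_h[u]=\Pcal_h[u]\res Z$.

Finally, $Z$ is negligible for $\Lcal^2+|Du|$. By~\eqref{eqprojected}, $(J_F,N_F)=0$ almost everywhere on $X^{-1}(Z)$, so that
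\[
\mu_F^\Phi(Z)=\nu_F(Z)\geq\Pcal_h[u](Z)=\Pcal_h^0[u](\Omega),
\]
again with equality for $F_*$.

Thus $\Ecal[F]\geq\Ecal[F_*]$, and $\Ecal[F_*]$ equals the right-hand side in (iii). Corollary~\ref{cortaut} proves (iii). The maps $u_k$ associated with $F_*$ satisfy (iv) by Propositions~\ref{propapprox} and~\ref{proplifting}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
Let $\Lambda:=\lim_{r\to0}\int p_r[u]\,\dd x$. By~\eqref{eqPcont}, the Plateau energy extends to absolutely continuous loops, and~\eqref{eqPcont} remains valid. Approximation of $u$ by smooth maps in $\W^{1,p}$ shows that, for almost every $x\in\Omega_r$, $P(\ell_{x,r}[u])$ is the Plateau energy of the trace of $u$ on $\pd Q_r(x)$.

Let smooth maps $u_j$ converge weakly in $\W^{1,p}$ to $u$, with $|M(\nabla u_j)|\Lcal^2$ bounded and weakly* convergent to $\nu$. By Fatou's Lemma, for almost every $x\in\Omega_r$ a subsequence of the traces on $\pd Q_r(x)$ is bounded in $\W^{1,p}$ and converges in $\Lp^1$ to the trace of $u$. It then converges uniformly, with bounded lengths. As in Lemma~\ref{lemlower}, we obtain $\int p_r[u]\,\dd x\leq\nu(\Omega)$. Hence $\Lambda\leq\mathrm{TV}_p[u]$.

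Conversely, let $\Lambda<\infty$. The argument leading to~\eqref{eqshift} allows us to require also that $r$ times the integral of $|\pd_{\rm tan}u|^p$ over the grid lines stays bounded, where $\pd_{\rm tan}$ is the tangential derivative. On the sides of the grid squares, replace $u$ by a piecewise affine interpolant $\widetilde u$ which is so close in $\W^{1,p}$ that this bound and the bound on $S(a)$ persist. In each square, place a nearly optimal competitor for $\widetilde u$ in the concentric square of side $\delta r$, and extend it constantly along rays. The resulting maps $v$ satisfy $\limsup_{r\to0}\int|M(\nabla v)|\,\dd x\leq\Lambda$. Since $p<2$,
\[
\int_{Q_r(x)}|\nabla v|^p\;\dd x'\leq C_p\,r\int_{\pd Q_r(x)}|\pd_{\rm tan}\widetilde u|^p\;\dd\Hcal^1+O(\delta^{2-p})\qquad\text{as }\delta\to0.
\]
For sufficiently small $\delta=\delta(r)$, the gradients $\nabla v$ are therefore bounded in $\Lp^p$, and $\|v-u^a\|_{\Lp^1(V)}=O(r)$. Composing with $\Theta_\eps^{-1}$, where $\eps\to0$ slowly, gives maps defined on all of $\Omega$ and does not increase $\int|M(\nabla v)|$. These maps converge weakly to $u$ in $\W^{1,p}$, so $\mathrm{TV}_p[u]\leq\Lambda$.

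The formula for $\Lambda=\Pcal[u](\Omega)$ follows from Theorem~\ref{thmA}(i). Outside a set of Hausdorff dimension at most $2-p$, every $x$ is a Lebesgue point of $u$ at which $r^{p-2}\int_{B(x,r)}|\nabla u|^p\to0$. By H\"older's inequality, such points belong to $\Rcal_u$.
\end{proof}

\end{document}
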